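# Rigorous Bound on the Curie Temperature of TDAE-C₆₀ under Pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the Curie temperature in the orbital ordering model of TDAE-C₆₀. For spin-1/2 chains with exchange constants $J_1$ and $J_2\le0$ and interchain coupling $J_3$, pressure acts on the leading term through the stiffness $\rho=J_1+4J_2$. For $\rho\ge0$ the bound is $T_{\rm C}\le40\sqrt{\rho|J_3|}+O(|J_3|^{7/12})$. It also covers helical order, and it extends to the two-orbital Hubbard model at small hopping. We further identify a superexchange path omitted from $J_2$. With the published parameters, this path moves the zero of $\rho$ from 5.7 to 4.2 kbar. No matching lower bound is proved.

---

In 1991, the charge-transfer salt of C₆₀ with tetrakis(dimethylamino)ethylene (TDAE) was found to be a ferromagnet below 16 K [1]. Auerbach and Arovas described it as an array of orbitally degenerate Mott chains [2]. Using the interchain mean field theory of Scalapino, Imry and Pincus [3], they obtained $T_{\rm C}\propto\sqrt{J_1J_3}$. Mizoguchi *et al.* later observed that pressure suppresses $T_{\rm C}$ [4]. Kawamoto *et al.* fitted this suppression with a model of alternating Jahn-Teller distortions [5]. They reduced a two-orbital Hubbard chain to a frustrated spin chain, and took $T_{\rm C}$ proportional to the mean field sum $J_1+J_2+2J_3$ with an adjustable prefactor.

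Approximate theories point to a different combination. The low-temperature susceptibility of one chain is found to be proportional to $J_1+4J_2$ [6], and a Green's function calculation for coupled chains shows a steep fall of $T_{\rm C}$ near the critical frustration [7]. Very recently, $T_{\rm C}>0$ was proved for three-dimensional Heisenberg ferromagnets with nonnegative couplings [8]. That theorem does not cover $J_2<0$. We know of no rigorous result relating the ordering temperature of these frustrated chains to their stiffness. This paper supplies such a result, for both the spin model and the electronic model.

We first recall the model of Ref. [5]. Each molecule has two orbitals $x$ and $y$, and the lower one alternates along the chain. With the chemical potential placed in the Mott gap, one chain is described by

$$
\begin{aligned}
H={}&\sum_i\Big[\Delta n_i^*+\tfrac U2(n_i-1)^2-2J\big(\mathbf S_{ix}\!\cdot\!\mathbf S_{iy}+\tfrac14n_{ix}n_{iy}\big)\Big]\\
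&+t_\ell\sum_{i\sigma}\big(c^\dagger_{ix\sigma}c_{i+1x\sigma}+c^\dagger_{iy\sigma}c_{i+1y\sigma}+{\rm h.c.}\big)\\
&+t_g\sum_{i\sigma}\big(c^\dagger_{ix\sigma}c_{i+1y\sigma}+c^\dagger_{iy\sigma}c_{i+1x\sigma}+{\rm h.c.}\big).
\end{aligned}\tag{1}
$$

Here $n_i$ is the total occupation, $n_i^*$ is that of the upper orbital, and $U,\Delta>0$. The chains form a square array. Each molecule is coupled to its four side neighbors by $-J_3\,\mathbf S\cdot\mathbf S'$, where $J_3$ may have either sign.

The exchange mechanisms compete at the same order if $t_\ell$ is proportional to a small parameter $\lambda$, while $t_g$ and $J$ are proportional to $\lambda^2$. Let $Q_{ij}=\frac14-\mathbf S_i\cdot\mathbf S_j$ be the singlet projector. Through order $\lambda^4$, and up to a constant, the effective Hamiltonian is

$$H=\sum_i\big(J_1Q_{i,i+1}+J_2Q_{i,i+2}\big),\tag{2}$$

$$J_1=-\frac{4t_g^2}{U}+\frac{4t_\ell^2J}{(U+\Delta)^2},\qquad
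J_2=-\frac{4t_\ell^4}{(U+\Delta)^2}\Big(\frac1U+\frac2{3U+2\Delta}\Big).\tag{3}$$

To see this, note that a closed process contains an even number of hops of each kind. Two $t_g$ hops give the first term of $J_1$. Two $t_\ell$ hops pass through a triplet or a singlet of energy $U+\Delta\mp J$, which gives the second term.

Four $t_\ell$ hops depend on spin only if two electrons occupy the same orbital after the second hop. These electrons must come from sites $i$ and $i+2$ and must form a singlet. They can meet on either end molecule, with energy $U$ and amplitude $\sqrt2\,t_\ell^2/(U+\Delta)$. They can also meet in the upper orbital of the middle molecule, with energy $3U+2\Delta$ and twice that amplitude, since either electron may hop first. Summing $-|\text{amplitude}|^2/\text{energy}$ gives $J_2$. The last path is the analog of the charge-transfer term in oxide superexchange [9]. It is absent from Ref. [5].

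Put $K=-J_2$, $\rho=J_1+4J_2$ and $Q_i=Q_{i,i+1}$. Apart from end terms, Eq. (2) becomes

$$H=\rho\sum_iQ_i+K\sum_ih_i,\qquad h_i=2Q_{i-1}+2Q_i-Q_{i-1,i+1}.\tag{4}$$

On three spins, let $\Pi_0$ project on the quartet, and let $\Pi_s$ and $\Pi_a$ project on the doublets that are even and odd under exchange of the end spins. Then

$$Q_{i-1,i+1}=\Pi_a,\qquad Q_{i-1}+Q_i=\tfrac32\Pi_s+\tfrac12\Pi_a,\qquad h_i=3\Pi_s.\tag{5}$$

Thus $h_i\ge0$, which gives the known condition $\rho\ge0$ for a ferromagnetic ground state [10].

Next we state the results, with $k_{\rm B}=1$ and $\beta=1/T$. We call the system paramagnetic if every field $-\sum_{\mathbf r}\mathbf b_{\mathbf r}\cdot\mathbf S_{\mathbf r}$ with $|\mathbf b_{\mathbf r}|\le b$ changes the infinite-volume free energy per site by $O(b^2)$ as $b\to0$. Let $T_*$ be the lowest temperature above which this always holds. The field pattern is arbitrary, so $T_*$ bounds both $T_{\rm C}$ and any helical ordering temperature.

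*For the spin model (2), with any $J_1$, any $J_2\le0$, and $0<|J_3|\le J_0\equiv|J_1|+|J_2|$,*

$$T_{\rm C}\le T_*\le40\sqrt{\rho_*|J_3|}+C\,J_0^{5/12}|J_3|^{7/12},\tag{6}$$

$$\rho_*=|\rho|+C\,K^{1/3}\rho_-^{2/3},\qquad\rho_-=\max(-\rho,0).\tag{7}$$

*For the electronic model (1), with energies in units of $U$, $0<|J_3|\le1$, and sufficiently small $\lambda$,*

$$T_{\rm C}\le T_*\le70\sqrt{(\rho_*+C\lambda^{22/5})|J_3|}+C|J_3|^{7/12},\tag{8}$$

*where $\rho_*=O(\lambda^4)$ is calculated from Eq. (3).*

The letter $C$ denotes constants that may change from line to line. They are absolute for the spin model. For the electronic model they may depend on $\Delta$, $t_\ell/\lambda$, $t_g/\lambda^2$ and $J/\lambda^2$.

The proof has four steps. We use the complex rotations of McBryan and Spencer [11], in the quantum form of Koma and Tasaki [12], within a percolation expansion. Percolation has been combined with spin rotations before for classical models [13]. Besides convexity of the free energy and the Gibbs variational principle, we need one matrix inequality,

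$$\|e^{A}\|_1\le{\rm Tr}\,e^{(A+A^\dagger)/2},\tag{9}$$

where $\|\cdot\|_1$ is the trace norm (Theorem IX.3.1 of Ref. [14]).

First, we reduce the problem to a property of one chain segment. Take a finite box with free boundaries, and cut its chains into aligned segments of $L$ sites. We may assume that $L$ divides the chain length, since leftover sites contribute only a surface free energy.

For the spin model, assign to a segment $I$ the operator

$$H_I=\rho\sum_{i=1}^{L-1}Q_i+K\sum_{i=2}^{L-1}h_i,$$

and call sites $3,\dots,L-2$ its interior. For the electronic model, $H_I$ contains all terms inside $I$, and the interior is $2,\dots,L-1$. Ordering the fermions chain by chain makes every term local in the ordinary tensor sense. In both cases the remaining intrachain terms act trivially on the interior. We call any Hermitian operator with this property *external*.

Let $\nu_i$ be the number of up-spin electrons on site $i$, and let $G_0$ be its sum over the right half of $I$. The twisted operator

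$$H_I(\zeta)=e^{i\zeta G_0}H_Ie^{-i\zeta G_0}$$

has period $2\pi$. Suppose that for each $\zeta=\alpha+i\kappa$, with $\alpha$ real and $\kappa\in\{0,\pm8\}$, there is an invertible operator $R$ on the interior with the following property. The Hermitian part $H_I^\zeta$ of $RH_I(\zeta)R^{-1}$ satisfies

$${\rm Tr}\,e^{-\beta(H_I^\zeta+H')}\le e^{\beta\Gamma(\pi^2+\kappa^2)/2L}\,{\rm Tr}\,e^{-\beta(H_I+H')}\tag{10}$$

for every external $H'$.

We call the total coupling between two side-by-side segments a *rung*. After a constant is subtracted, its norm is at most $v|J_3|L$. Here $v=1/2$ for the spin model, and $v=3/2$ for the electronic model, whose site spins are at most 1. We claim that the system is paramagnetic if

$$\beta\Gamma/L\le\frac1{16},\qquad\beta v|J_3|L\le\varepsilon\equiv\frac1{400}.\tag{11}$$

To prove this, multiply each rung, and the field term of each segment, by its own complex variable $z$. Give each segment its own twist $\zeta$. For a fixed site $o$, define

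$$F(z,\zeta)=Z^{-1}\,{\rm Tr}\,S_o^+e^{-\beta H(z,\zeta)},$$

where $Z$ is the partition function at the physical values $z=1$, $\zeta=0$. The function $F$ is entire, and it equals $\langle S_o^+\rangle$ at those values.

To *test* a variable means to split evaluation at its physical value into a *closed* part and an *open* part. For $z$, the closed part is evaluation at $z=0$. For $\zeta$, it is the average over a real period. The open part is the remainder.

We explore the segments, starting from the one containing $o$. On each segment reached, we proceed as follows.

1. Test its field. If the field is open, stop the whole exploration.
2. Test its untested rungs. An open rung reaches the segment at its other end.
3. If all its rungs are closed and it does not contain $o$, test its twist.

A segment is *conducting* if it contains $o$, touches an open rung, or has an open twist. The chain neighbors of a conducting segment are reached. We process reached segments in a fixed order, and leave untested variables at their physical values. This writes $\langle S_o^+\rangle$ exactly as a finite sum over outcomes.

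An outcome without an open field contributes zero. In such an outcome, each reached segment is either conducting or a *wall*, meaning that all its tests are closed. Rotate about the spin $z$ axis by an angle $\theta$ on every conducting segment, and on every half of a wall that adjoins a conducting segment along the chain. All fields on rotated sites are switched off. Every surviving rung, and every term across a segment boundary, is rotated entirely or not at all. The rotation therefore changes the Hamiltonian only by shifting twists of walls, and these are averaged over. Since it multiplies $S_o^+$ by $e^{i\theta}$, the contribution vanishes.

We estimate the other outcomes by contour integration. An open rung is represented by

$$F(1)-F(0)=\oint_{|z|=1/\varepsilon}\frac{F(z)\,dz}{2\pi i\,z(z-1)},$$

which is at most $\varepsilon/(1-\varepsilon)$ times the supremum of $|F|$ on the contour. An open field is treated in the same way, with $\varepsilon$ replaced by $\delta=\beta bL$. An open twist is the sum of the nonzero Fourier coefficients. It is at most $2/(e^8-1)$ times the supremum of $|F|$ on ${\rm Im}\,\zeta=\pm8$.

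Every segment whose twist is tested has its rungs and field switched off, and does not contain $o$. We can therefore conjugate by its operator $R$ without changing any other term. We then apply Eq. (9), and remove the twists one at a time by Eq. (10). Finally we restore each $z$ to 1, using $|\ln{\rm Tr}\,e^{A+B}-\ln{\rm Tr}\,e^A|\le\|B\|$ for Hermitian $A$ and $B$. Under conditions (11), the resulting factors are at most the following.

| Variable | Factor for each test | Further factor if open |
|---|---|---|
| rung | $e^{\varepsilon}$ | $e\varepsilon/(1-\varepsilon)=e/399$ |
| twist | $e^{\pi^2/32}$ | $2e^2/(e^8-1)<e/399$ |
| field | $e^{\delta}$ | $e\delta/(1-\delta)$ |

Suppose an outcome has $n$ open rungs and twists in total. The exploration begins with at most three reached segments. Each open answer adds at most one segment through a rung and at most three along the chains. The number is three rather than four because the segment being processed is either already conducting or already has a reached chain neighbor.

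There are therefore at most $4n+3$ field tests, $16n+12$ rung tests and $3n+2$ twist tests. An outcome is determined by its sequence of answers, so the number of outcomes with a given $n$ is at most

$$(4n+3)\binom{19n+14}{n}\le3(4n+3)(19e)^n.$$

Since $19e\cdot e^{16\varepsilon+3\pi^2/32}\cdot e/399<0.93$, we obtain for $\delta\le0.01$

$$|\langle S_o^+\rangle|\le C\delta\sum_{n\ge0}(4n+3)\big(0.93\,e^{4\delta}\big)^n\le C\beta Lb.$$

This is uniform in the box, the site and the field pattern. By rotational symmetry it holds for every spin component. Integration over the field strength proves the claim.

Second, we show that the operators $h_i$ control the density of singlets. This is needed near $\rho=0$, where a singlet state becomes degenerate with the ferromagnet [15]. For an arbitrary state of $L\ge3$ spins, put

$$q=\frac1L\sum_i\langle Q_i\rangle,\qquad\eta=\frac1L\sum_i\langle h_i\rangle.$$

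We prove that

$$q\le C\big(\eta^{2/5}+L^{-2}\big).\tag{12}$$

The exponent corresponds to the scaling proposed by Dmitriev and Krivnov [16].

Let $s_i$ contract spins $i$ and $i+1$ with the normalized singlet and close the gap. Its adjoint inserts a singlet. These are the usual Temperley-Lieb contractions, and they satisfy

$$s_i^\dagger s_i=Q_i,\qquad s_is_i^\dagger=1,\qquad s_is_{i\pm1}^\dagger=-\tfrac12,\qquad s_is_j^\dagger=s_{j-2}^\dagger s_i\quad(j\ge i+2).$$

On three spins, $t=s_1-s_2$ obeys $tt^\dagger=3$, and the range of $t^\dagger$ is the even doublet. Hence $t^\dagger t=h_2$. For a unit vector $\psi$ of $n\ge3$ spins, with $\varphi_i=s_i\psi$, we thus have

$$\langle Q_i\rangle=\|\varphi_i\|^2,\qquad\langle h_i\rangle=\|\varphi_{i-1}-\varphi_i\|^2.$$

Take $w_i=\sin[2\pi i/(n+2)]$. The contraction rules give

$$0\le\Big\|\sum_{i=1}^{n+1}w_is_i^\dagger\psi\Big\|^2
=\frac12\sum_{i=0}^{n+1}(w_{i+1}-w_i)^2+2\,{\rm Re}\!\!\sum_{1\le i\le j\le n-1}\!\!w_iw_{j+2}\langle\varphi_j,\varphi_i\rangle.\tag{13}$$

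The first term on the right is at most $\pi^2/n$. In the second, write $\varphi_i=\varphi_1+\chi_i$. By the Schwarz inequality, $\|\chi_i\|\le d$ with $d^2=n\sum_j\langle h_j\rangle$.

Because $\sum_iw_i=0$, the coefficient of $\|\varphi_1\|^2$ is

$$-\sum_iw_i^2-2\sum_iw_iw_{i+1}\le-\frac n2.$$

The coefficient of $2\,{\rm Re}\langle\varphi_1,\chi_i\rangle$ is

$$(w_{i+2}-w_i)\sum_{j\le i}w_j-w_iw_{i+1},$$

whose magnitude is at most $4\pi+1$. The terms quadratic in $\chi$ sum to at most $n^2d^2$. Equation (13) therefore implies

$$\frac n2\|\varphi_1\|^2\le\frac{\pi^2}n+Cnd\|\varphi_1\|+n^2d^2,$$

so that $\|\varphi_1\|^2\le C(n^{-2}+nd^2)$. Summing $\|\varphi_i\|^2\le2\|\varphi_1\|^2+2d^2$, we obtain the operator inequality

$$\sum_{i=1}^{n-1}Q_i\le\frac Cn+Cn^3\sum_{i=2}^{n-1}h_i.$$

Cover the bonds of $L$ spins by blocks of $n\le L$ spins with bounded overlap. This gives $q\le C(n^{-2}+n^3\eta)$. Choosing $n$ near $\min(L,\eta^{-1/5})$ proves Eq. (12). If $\eta^{-1/5}<3$, Eq. (12) already follows from $q\le1$.

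Third, we verify Eq. (10) for the spin model. Let $G=\sum_ig_i\nu_i$, where $g_i$ is 0 on the first two sites, 1 on the last two, and linear in between. The operator $R=e^{i\zeta(G-G_0)}$ acts only on the interior, and it spreads the twist over the segment. Then

$$H_I^\zeta=e^{i\alpha G}(H_I-W_\kappa)e^{-i\alpha G},\qquad
W_\kappa=\tfrac12\kappa^2D+O(J_0L^{-3}),$$

where $D=[G,[H_I,G]]$, $\|D\|\le CJ_0/L$ and $W_0=0$. Conjugation by $e^{i\alpha G}$ preserves the class of external operators.

Suppose that $\langle D\rangle\le\Gamma'/L$ in the Gibbs state of $H_I-W_\kappa+H'$, for the three values of $\kappa$ and all external $H'$. By convexity, removing $W_\kappa$ lowers the logarithm of the partition function by at most $\beta\langle W_\kappa\rangle$. It remains to bound

$$f(\alpha)=\ln{\rm Tr}\,e^{-\beta(H_I(\alpha)+H')}.$$

We may calculate $f$ with $G$ in place of $G_0$. Its second derivative is a nonnegative Duhamel variance minus $\beta\langle D\rangle$, so $f''\ge-\beta\Gamma'/L$. Since $f$ is periodic, it has a maximum within distance $\pi$ of zero, where $f'=0$. Hence

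$$f(\alpha)\le f(0)+\frac{\pi^2\beta\Gamma'}{2L}.$$

Equation (10) follows, with $\Gamma=\Gamma'+CJ_0/L^2$.

We now calculate $\Gamma'$. Put $X_{ij}=S_i^xS_j^x+S_i^yS_j^y$, whose norm is $1/2$. Direct commutation gives

$$L^2D=\rho\sum_iX_{i,i+1}+2K\sum_ik_i+O(J_0),\qquad
k_i=X_{i-1,i}+X_{i,i+1}-2X_{i-1,i+1}.$$

The three operators $X$ have the same matrix elements within the quartet, so $\Pi_0k_i\Pi_0=0$. Reflection symmetry forbids matrix elements of $k_i$ between $\Pi_a$ and $\Pi_0+\Pi_s$. Using $\|k_i\|\le2$ and Eq. (5), we find

$$|\langle k_i\rangle|\le2\langle\Pi_a\rangle+6\langle\Pi_s\rangle^{1/2}\le4\langle Q_{i-1}+Q_i\rangle+4\langle h_i\rangle^{1/2}.$$

Together with Eq. (12) and $\eta\le3$, this yields

$$L\langle D\rangle\le\tfrac12|\rho|+CK\eta^{2/5}+CJ_0/L.\tag{14}$$

To bound $\eta$, compare the Gibbs state with the state in which all interior spins are replaced by up spins. The expectation of $H'$ is unchanged. That of $H_I$ becomes $O(J_0)$, since only end terms survive. By subadditivity, the entropy falls by at most $L\ln2$. The variational principle therefore gives

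$$\rho q+K\eta\le E,\qquad E=C(J_0/L+T),\tag{15}$$

whatever the external Hamiltonian is.

If $\rho\ge0$, then $K\eta\le E$. If $\rho<0$, Eq. (12) gives $K\eta\le CE+C|\rho|\eta^{2/5}$. In either case,

$$K\eta^{2/5}\le C\big(K^{3/5}E^{2/5}+K^{1/3}\rho_-^{2/3}\big).\tag{16}$$

Consequently Eq. (10) holds with

$$\Gamma=\tfrac12\rho_*+CJ_0\big(L^{-1}+T/J_0\big)^{2/5}.$$

Choose $L=\lfloor T/(200|J_3|)\rfloor$, which is large when $T$ exceeds the right side of Eq. (6). Both conditions (11) hold if

$$T^2-1600\rho_*|J_3|\ge200|J_3|T+C|J_3|J_0\Big(\frac{|J_3|}T+\frac T{J_0}\Big)^{2/5}.\tag{17}$$

For $T\ge40\sqrt{\rho_*|J_3|}+T_1$, the left side is at least $TT_1$, and $T\ge T_1$. Thus Eq. (17) holds once $T_1$ exceeds a constant multiple of each of

$$|J_3|,\qquad J_0^{5/12}|J_3|^{7/12},\qquad J_0^{3/8}|J_3|^{5/8}.$$

The middle quantity is the largest. This proves Eq. (6).

Fourth, we treat the electronic model. We use the local block diagonalization of Datta *et al.* [17], arranged so that every term keeps a finite range. Let $H_0$ contain the terms of $H_I$ proportional to $\Delta$ and $U$. On one molecule, its ground space is the lower-orbital doublet, and its gap is $\gamma=\min(\Delta,U/2)$. Let $P_\Omega$ project all molecules of an interval $\Omega$ onto their doublets.

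For a term $\lambda^kM_\Omega$, define

$$Y_\Omega=H_{0,\Omega}^{-1}(1-P_\Omega)M_\Omega P_\Omega-{\rm h.c.}$$

Then $M_\Omega+[Y_\Omega,H_0]$ commutes with $P_\Omega$. Conjugate by the gates $\exp(\lambda^kY_\Omega)$, arranged in a bounded number of layers of disjoint gates. This makes every term of order $k$ block diagonal. All other changes have higher order and bounded range. Doing this for $k=1,\dots,4$ produces a unitary $\mathcal U$ whose range is independent of $L$ and $\lambda$. Every gate and every term conserves the numbers of up and down electrons.

Expand the doublet part of each term in products of spin operators. Replacing $P_\Omega$ by the projector on the support of a product changes only the $1-P_\Omega$ block. We can therefore collect equal products, and their total coefficients are fixed by the restriction to the subspace of doublets.

Through order $\lambda^4$, that restriction is the Hamiltonian (2) plus a constant. Indeed, at fixed $L$, any two effective Hamiltonians differ by a unitary $1+O(\lambda)$, which cannot change the first nonscalar order. Thus

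$$\mathcal UH_I\mathcal U^\dagger={\rm const}+H_0+H_I^{\rm spin}+\sum_\Omega(A_\Omega+B_\Omega)+H_{\rm end}.\tag{18}$$

Here $H_I^{\rm spin}$ is the spin operator $H_I$ used above, with each term projected on the doublets of its support. The intervals have bounded length, and

$$A_\Omega=(1-P_\Omega)A_\Omega(1-P_\Omega),\qquad\|A_\Omega\|\le C\lambda,\qquad\|B_\Omega\|\le C\lambda^5.$$

The term $H_{\rm end}$ has bounded norm and is supported near the ends.

Now take $G=\mathcal U^\dagger(\sum_ig_i\nu_i)\mathcal U$, with $g_i$ constant on a sufficiently large, fixed number of sites at each end. The gates conserve the up-spin number, so $G$ and $G_0$ both equal $\nu_L$ plus an interior operator. Hence $R=e^{i\zeta G}e^{-i\zeta G_0}$ acts on the interior. The third step can then be carried out in the frame of Eq. (18), where external operators act on a bounded number of end sites.

Let $m$ be the density of molecules outside their doublets. Define $q$ and $\eta$ in the spin state obtained by replacing each such molecule by an up spin. This replacement changes the spin energy per site by $O(\lambda^4m)$. The variational comparison, with the bulk of the segment filled by lower-orbital up electrons, gives

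$$(\gamma-C\lambda)m+\rho q+K\eta\le E,\qquad E=C(L^{-1}+T+\lambda^5).$$

For small $\lambda$, we recover Eq. (16) and also obtain $m\le C(E+\lambda^4)$.

The operator $H_0$ commutes with the twist. The double commutator of $A_\Omega$ again acts only in the $1-P_\Omega$ block, and has norm at most $C\lambda/L^2$. The right side of Eq. (14) is therefore replaced by

$$\tfrac12|\rho|+CK\eta^{2/5}+C(\lambda m+\lambda^5+L^{-1}).$$

Since $m\le1$ and $K^{3/5}(\lambda^5)^{2/5}=O(\lambda^{22/5})$, we may take

$$\Gamma=\tfrac12\rho_*+C\lambda^{22/5}+C(L^{-1}+T)^{2/5}.$$

With $L=\lfloor T/(600|J_3|)\rfloor$, the coefficient 1600 in Eq. (17) becomes $4800<70^2$. This proves Eq. (8).

We now return to the effect of pressure. Equation (6) implies, for $\rho\ge0$,

$$\limsup_{J_3\to0}\frac{T_{\rm C}}{\sqrt{|J_3|}}\le40\sqrt{J_1+4J_2}.\tag{19}$$

A formula proportional to $J_1+J_2+2J_3$ therefore cannot hold for weakly coupled chains with a fixed prefactor. At the boundary $J_1=4|J_2|$, that sum remains larger than $3J_1/4$, while the right side of Eq. (19) vanishes. By Eq. (7), the bound on the same ratio for helical order also tends to zero as the boundary is approached from the other side.

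The parameters of Ref. [5], in eV and with $p$ in kbar, are

$$t_\ell=0.065+0.001p,\quad t_g=0.0035+0.00243p,\quad U=0.55,\quad J=0.09,\quad\Delta=0.15.$$

Without the additional path in Eq. (3), they give $\rho=0$ at 5.7 kbar. The path multiplies $|J_2|$ by $1+2U/(3U+2\Delta)=1.56$ and lowers this pressure to 4.2 kbar. There $J_1+J_2$ is still about 1.6 meV, compared with 2.6 meV at ambient pressure, so the mean field sum gives little sign of the instability. These numbers are leading-order values, and higher orders may shift them.

Above this pressure, the polarized state is unstable to a long-wavelength magnon along the chain, of energy $\rho k^2/2<0$. The coupling $J_3$ does not remove this instability. Within the model, either the order reported up to 7.4 kbar is not saturated ferromagnetism, or the pressure coefficients must be fitted again.

Let us finally discuss the role of dimensionality and the limits of the result. The dependence on $\rho$ and $J_3$ in Eq. (19) agrees with interchain mean field theory [2,3,6], which gives $\sqrt{\rho J_3/6}$. Our coefficient is about a hundred times larger. At the ratio $J_1/J_3\approx6$ adopted in Ref. [5], the bound therefore gives no useful numerical limit on the measured 16 K. It constrains the form of the pressure law for weakly coupled chains. We have not proved a lower bound on $T_{\rm C}$, and we do not claim that the exponent $7/12$ is optimal.

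For an experimental test, the magnon dispersion along the $c$ axis measures $\rho$ directly. Following it under pressure would show whether the stiffness vanishes while magnetic order is still present.

---

[1] P.-M. Allemand *et al.*, Science **253**, 301 (1991).

[2] A. Auerbach and D. P. Arovas, arXiv:cond-mat/9506031; D. P. Arovas and A. Auerbach, Phys. Rev. B **52**, 10114 (1995).

[3] D. J. Scalapino, Y. Imry and P. Pincus, Phys. Rev. B **11**, 2042 (1975).

[4] K. Mizoguchi *et al.*, Phys. Rev. B **63**, 140417 (2001).

[5] T. Kawamoto, M. Tokumoto, H. Sakamoto and K. Mizoguchi, arXiv:cond-mat/0104503.

[6] M. Härtel, J. Richter, D. Ihle and S.-L. Drechsler, arXiv:0807.1391.

[7] P. Müller, J. Richter and D. Ihle, arXiv:1703.04573.

[8] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet* and *Bloch's Law for Finite-Range Heisenberg Ferromagnets in Three Dimensions*, preprints (2026), github.com/openai/math.

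[9] J. Zaanen and G. A. Sawatzky, Can. J. Phys. **65**, 1262 (1987).

[10] H. P. Bader and R. Schilling, Phys. Rev. B **19**, 3556 (1979).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[13] D. Ioffe, S. Shlosman and Y. Velenik, Commun. Math. Phys. **226**, 433 (2002).

[14] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[15] T. Hamada, J. Kane, S. Nakagawa and Y. Natsume, J. Phys. Soc. Jpn. **57**, 1891 (1988).

[16] D. V. Dmitriev and V. Ya. Krivnov, arXiv:cond-mat/0507301.

[17] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).
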